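\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{assump}[equation]{Assumption}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of weighted $H^1$ contraction]{A short proof of weighted $H^1$ contraction for Langevin dynamics with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

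\keywords{Langevin dynamics, hypocoercivity, singular potential, Lyapunov function, resolvent}
\subjclass[2020]{Primary 60J60, 60H10, 35Q84; Secondary 35B40}

\begin{abstract}
We give a short, self-contained proof of the theorem of Baudoin, Gordina and Herzog that Langevin dynamics with a possibly singular potential contracts a weighted $H^1(\mu)$ norm at an explicit exponential rate. The hypotheses are unchanged. The proof rests on a single energy inequality, localized so that it holds for every smooth function. Applied to the resolvent, it gives the contraction with no a priori bound on the derivatives of the semigroup.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the relaxation of Langevin dynamics to its Gibbs measure $\mu$ when the potential $U$ may be singular. Baudoin, Gordina and Herzog \cite[Theorem 2.23]{BGH} showed that the semigroup is a strict contraction on centered functions in a weighted $H^1(\mu)$ norm. Their rate can be computed from the growth constants of $U$ and a local Poincar\'e constant. We give a simpler proof of this theorem, under the same hypotheses and with equally explicit constants. Apart from textbook facts on stochastic equations, semigroups and Sobolev spaces, the only outside result we use is H\"ormander's theorem.

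For potentials of polynomial type, exponential convergence goes back to Wu \cite{Wu}, Mattingly, Stuart and Higham \cite{MSH} and Talay \cite{Talay}. Villani \cite{Villani} obtained it in a twisted $H^1(\mu)$ norm from a Poincar\'e inequality and the bound $|\nabla^2U|\le C(1+|\nabla U|)$, which rules out singularities. In the singular case, Conrad and Grothaus \cite{CG} proved ergodicity, and Cooke et al.\ \cite{CHMMS} and Herzog and Mattingly \cite{HM} proved geometric ergodicity by exponentiating a corrected Hamiltonian. The idea of \cite{BGH} was to place such a Lyapunov function, built for the adjoint generator, as a weight in the $L^2$ part of Villani's norm.

Later, Camrud, Herzog, Stoltz and Gordina \cite{CHSG} proved decay in $L^2(\mu)$ and in weighted $L^2$ spaces, and Chen, Grothaus and Pfohl \cite{CGP} extended the $L^2$ theory to more general Hamiltonian diffusions. These estimates do not control gradients, so they do not contain the theorem of \cite{BGH}. The closest later work is that of Journel \cite{Journel}, who carries the Gamma calculus argument of \cite{BGH} to higher derivatives under stronger hypotheses.

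We keep the three ingredients of \cite{BGH}: the twisted gradient, the adjoint Lyapunov weight, and the use of a local Poincar\'e inequality on a set of nearly full measure (see also \cite{BCG}). The argument built on them becomes shorter in three ways.

First, we multiply the coefficients of the twisted gradient by three consecutive powers of one cutoff function. The errors caused by the cutoff then have the same form as the dissipation, and are absorbed by it. Thus one computation, valid for all smooth functions and any twisting constant, gives both the dissipation and its justification. It replaces the Gamma calculus of \cite[Sections 3 and 4]{BGH}, and also the global bounds on derivatives of the semigroup invoked in \cite[Corollary 3.5]{BGH}. Graded coefficients of this kind are borrowed from H\'erau \cite{Herau}, who uses powers of time, and from Cattiaux, Guillin, Monmarch\'e and Zhang \cite{CGMZ}, who use powers of the Hamiltonian. We apply the inequality to the resolvent, in the spirit of the appeal to the Lumer--Phillips theorem in \cite{Journel}, but we never need to identify a core.

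Second, the drift inequality for the weight comes from an exact cancellation of cross terms, and holds with absolute constants. The corrector is that of \cite{HM} with a regularized denominator in place of a cutoff. This form appears in \cite{Journel}; see also \cite{Wu,CHSG}.

Third, the drift inequality and Markov's inequality give the required bound on the mass of the central set. The two auxiliary diffusions in the appendix of \cite{BGH} are not needed.

The paper is arranged as follows. Section~\ref{sec:setting} fixes the setting and states the main result. Section~\ref{sec:energy} proves the energy inequality, and Section~\ref{sec:reduction} uses it to reduce the main result to the existence of a Lyapunov function. That function is produced in Section~\ref{sec:lyap}. The Appendix, which the proof does not use, compares our constants with those of \cite{BGH}.

\section{Setting, main result and an example}\label{sec:setting}

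\subsection{The dynamics and the hypotheses}

Fix $\gamma,T>0$ and $d\ge1$; for $N$ particles in $\RR^k$ one has $d=Nk$. Given $U:\RR^d\to[0,\infty]$, we consider
\begin{equation}\label{eq:sde}
dx=v\,dt,\qquad dv=-\gamma v\,dt-\nabla U(x)\,dt+\sqrt{2\gamma T}\,dB,
\end{equation}
where $B$ is a standard Brownian motion in $\RR^d$. Put $\OO=\{U<\infty\}$, $\XX=\OO\times\RR^d$ and $H(x,v)=U(x)+|v|^2/2$. The hypotheses are those of \cite{BGH}. For matrices, $|\cdot|$ is the operator norm.

\begin{assump}[Structure]\label{a:1}
The set $\OO$ is open and connected, $U\in C^\infty(\OO)$, each set $\{U<n\}$ has compact closure in $\OO$, and $\int_\OO e^{-U/T}dx<\infty$.
\end{assump}

\begin{assump}[Growth]\label{a:2}
There are $\kappa'',c_0,d_0,c_\infty,d_\infty>0$, $\eta_\infty>1$ and $\eta_0\in\RR\setminus[-1,0]$ such that on $\OO$
\begin{gather}
|\nabla^2U|\le\frac{|\nabla U|^2}{16Td}+\kappa'',\label{eq:hess}\\
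c_\infty U^{2-2/\eta_\infty}-d_\infty\le|\nabla U|^2\le c_0U^{m}+d_0,\qquad m:=2+2/\eta_0>0.\label{eq:grad}
\end{gather}
\end{assump}

Both assumptions are in force from now on.

\begin{notation}
The Gibbs measure is $d\mu=\mathcal N^{-1}e^{-H/T}dx\,dv$, normalized to have mass one. Integrals without a domain are over $\XX$. The generator of \eqref{eq:sde} and its formal adjoint in $L^2(\mu)$ are
\begin{align*}
L&=v\cdot\nabla_x-\nabla U\cdot\nabla_v-\gamma v\cdot\nabla_v+\gamma T\Delta_v,\\
L^*&=-v\cdot\nabla_x+\nabla U\cdot\nabla_v-\gamma v\cdot\nabla_v+\gamma T\Delta_v.
\end{align*}
Thus $\int\phi\,Lg\,d\mu=\int g\,L^*\phi\,d\mu$ for smooth $g$ and $\phi$, one of which has compact support. The letter $C$ denotes constants that depend neither on the cutoff parameter $n$ nor on the functions $f,u$. None of them enters the final rate.
\end{notation}

\subsection{First consequences of the hypotheses}

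We will use the chain rule
\begin{equation}\label{eq:chain}
L^*\phi(g)=\phi'(g)L^*g+\gamma T\phi''(g)|\nabla_vg|^2
\end{equation}
and the identity $LH=L^*H=\gamma Td-\gamma|v|^2$. Since $LH\le\gamma Td$ and $H$ has compact sublevel sets, solutions of \eqref{eq:sde} stay in $\XX$ for all time. We write $P_t$ for their Markov semigroup.

Fix a smooth nonincreasing $\theta:\RR\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $n\ge1$ set
\[
\chi_n=\theta\big(n^{-1}\log(1+H)\big)^2\in C_0^\infty(\XX).
\]
On any compact set, $\chi_n=1$ for large $n$. The functions $L^*\log(1+H)$ and $(1+|v|)\nabla_v\log(1+H)$ are bounded. Also, for $1\le j\le4$, the first two derivatives of $\theta^{2j}$ are bounded by $C\theta^{2j-2}$. Hence, by \eqref{eq:chain},
\begin{equation}\label{eq:cut}
|L^*\chi_n^j|\le\frac Cn\chi_n^{j-1}\quad(1\le j\le4),\qquad
|\nabla_v\chi_n|\le\frac{C}{n(1+|v|)},\qquad
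|\nabla_x\chi_n|\le\frac Cn|\nabla U|.
\end{equation}

The next lemma is standard, and it is all we need to know about $P_t$.

\begin{lemma}\label{lem:res}
The measure $\mu$ is invariant, and $P_t$ is a strongly continuous contraction semigroup on $L^2(\mu)$. For $\tau>0$ let $S_\tau=\int_0^\infty e^{-s}P_{\tau s}\,ds$. If $f$ is smooth and bounded, then $u=S_\tau f$ has a smooth bounded version, has the same mean as $f$, and solves $u-\tau Lu=f$.
\end{lemma}

\begin{proof}
For $f,\phi\in C_0^\infty(\XX)$ we have
\begin{equation}\label{eq:back}
\int(P_tf-f)\,\phi\,d\mu=\int_0^t\!\int P_sf\;L^*\phi\,d\mu\,ds.
\end{equation}
Indeed, if the coefficients of \eqref{eq:sde} are multiplied by $\chi_n$ with $n$ large, this is Kolmogorov's backward equation for an equation with $C_0^\infty$ coefficients. Non-explosion and bounded convergence then let $n\to\infty$.

Taking $\phi=\chi_n$ in \eqref{eq:back} and using \eqref{eq:cut} shows that $\mu$ is invariant. Contractivity follows from Jensen's inequality, and strong continuity from the continuity of paths. Hence \eqref{eq:back} extends to $f\in L^2(\mu)$, and its Laplace transform says that $u-\tau Lu=f$ in distributions. Clearly $S_\tau$ preserves bounds and means.

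Finally, H\"ormander's theorem \cite[Theorem 1.1]{Hormander} states that $\sum_iX_i^2+X_0+a$, with smooth real vector fields $X_0,X_1,\dots$ and a smooth function $a$, is hypoelliptic if the fields and their iterated brackets span at every point. It applies to $L-1/\tau$, because the first order part $X_0$ of $L$ satisfies $[\partial_{v_i},X_0]=\partial_{x_i}-\gamma\partial_{v_i}$. So $u$ is smooth.
\end{proof}

\subsection{The main result}

Fix any $c>0$. For $\zeta>0$ and a smooth weight $W\ge1$, set
\[
\nabla_\zeta=\zeta^{-1}(\nabla_v,\nabla_x-c\nabla_v),\qquad
\|f\|_{\zeta,W}^2=\int\big(Wf^2+|\nabla_\zeta f|^2\big)\,d\mu.
\]
The weakly differentiable functions with finite norm form a Hilbert space $H^1_{\zeta,W}$, continuously embedded in $L^2(\mu)$. The theorem of \cite{BGH} is the following statement for one particular value $c=c(\gamma)$.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{a:1} and~\ref{a:2}, there are an explicit weight $W\in C^\infty(\XX;[1,\infty))\cap L^1(\mu)$ and explicit constants $\zeta,\sigma>0$ such that
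\begin{equation}\label{eq:main}
\|P_tf\|_{\zeta,W}^2\le e^{-\sigma t}\|f\|_{\zeta,W}^2
\end{equation}
for all $t\ge0$ and all $f\in H^1_{\zeta,W}$ with $\int f\,d\mu=0$.
\end{theorem}

We now give the formulas. Let
\begin{gather*}
\kappa=Td\max\{16\kappa'',2\gamma^2\},\qquad
R_0=\Big(\frac{3\kappa+d_\infty}{c_\infty}\Big)^{\frac1{2-2/\eta_\infty}},\\
R=R_0+13Td,\qquad \alpha=\frac{\gamma Td}{R},\qquad
K_0=\{|v|^2\le12Td,\ |\nabla U|^2\le3\kappa\},
\end{gather*}
and define
\begin{equation}\label{eq:V}
F=\frac{4\gamma Td\,\nabla U}{|\nabla U|^2+\kappa},\qquad G=H-v\cdot F+2Td,\qquad V=e^{G/R}.
\end{equation}

\begin{definition}
A compact set $K\subseteq\XX$ is \emph{admissible with constant} $\rho>0$ if $K\supseteq K_0$, $\mu(K^c)\le1/19$, and
\begin{equation}\label{eq:PI}
\int_Ku^2\,d\mu\le\rho\int_K|\nabla u|^2\,d\mu+\frac1{\mu(K)}\Big(\int_Ku\,d\mu\Big)^2
\quad\text{for all }u\in C^\infty(\XX).
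\end{equation}
\end{definition}

We will see that $\{H\le11R\}$ is admissible. Given any admissible set with constant $\rho$, put
\begin{equation}\label{eq:zs}
\zeta^2=\frac{c}{36\alpha\rho},\qquad W=V+\lambda,\qquad
\sigma=\min\Big\{\frac{c}{4(2+c^2)},\frac{\alpha}{2(1+\lambda)}\Big\},
\end{equation}
where
\begin{equation}\label{eq:lambda}
\lambda=\sup_{r\ge0}\big(D(r)-e^{r/R}\big)_+,\qquad
D(r)=\frac{\big(1+c\gamma+2c^2+\kappa''+\frac{c_0r^m+d_0}{16Td}\big)^2}{2\gamma Tc\,\zeta^2}.
\end{equation}
The supremum is finite because $D$ grows polynomially.

\begin{corollary}\label{cor:main}
Theorem~\ref{thm:main} holds with $W,\zeta,\sigma$ given by \eqref{eq:V}, \eqref{eq:zs} and \eqref{eq:lambda}.
\end{corollary}

\begin{remark}
The compact set used in \cite{BGH} is admissible too (see the Appendix), so $\rho$ may be taken to be the very same local Poincar\'e constant as there. Also, replacing $(W,\zeta)$ by $(sW,\zeta/\sqrt s)$ multiplies the squared norm by $s$. It is therefore immaterial whether the factor $\mathcal N^{-1}$ is included in the weighted term.
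\end{remark}

\begin{example}
Consider a family of $N$-particle potentials in $\RR^k$, with $\gamma,T,c,k,\eta_0,\eta_\infty$ fixed and $\kappa'',c_0,d_0,d_\infty,1/c_\infty$ growing at most polynomially in $N$. By \cite[Proposition 2.40]{BGH}, this covers $U=\sum_iA|x_i|^a+\sum_{i<j}B|x_i-x_j|^{-b}$ with $A,B,b>0$ and $a\ge2$ even (the particles being ordered if $k=1$). The bound on $\lambda$ in the Appendix gives
\[
1/\sigma\le C'N^p(1+\rho)\log^{2m}(2+\rho)
\]
with $C'$ and $p$ independent of $N$. The formulas of \cite[Corollary 2.34]{BGH} give a dependence of the same form.
\end{example}

\section{The localized gradient and the energy inequality}\label{sec:energy}

For a smooth function $u$ write $p=\nabla_xu$ and $q=\nabla_vu$, so that $\nabla u=(p,q)$. With $\chi=\chi_n$, define
\[
M=\begin{pmatrix}\chi^4I&-c\chi^3I\\-c\chi^3I&(1+c^2)\chi^2I\end{pmatrix},\qquad
E_n(u,w)=\int\big(\chi Wuw+\zeta^{-2}\,\nabla u\cdot M\nabla w\big)\,d\mu.
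\]
Then
\begin{equation}\label{eq:M}
0\le\nabla u\cdot M\nabla u=\chi^2\big(|q|^2+|\chi p-cq|^2\big)\le(2+c^2)|\nabla u|^2,
\end{equation}
and this quantity equals $\zeta^2|\nabla_\zeta u|^2$ wherever $\chi=1$. So $E_n$ is a nonnegative symmetric form, defined for all smooth functions, which localizes $\|\cdot\|^2_{\zeta,W}$. The powers of $\chi$ are chosen so that the dissipation will be $\chi^3|p|^2+\chi|q|^2$. This is exactly what remains of the diagonal of $M$ after $L^*$ has removed one power.

\begin{proposition}\label{prop:energy}
Let $\zeta>0$, and let $W$ be a smooth function with
\begin{equation}\label{eq:dom}
2\gamma Tc\,\zeta^2\,W\ge\big(1+c\gamma+2c^2+|\nabla^2U|\big)^2.
\end{equation}
There is $n_0$ such that, for all $n\ge n_0$ and all $u\in C^\infty(\XX)$,
\[
2E_n(u,Lu)\le\int u^2L^*(\chi_nW)\,d\mu-\frac{c}{2\zeta^2}\int\chi_n^3|\nabla u|^2\,d\mu.
\]
\end{proposition}

\begin{proof}
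All integrands below have compact support. We use the product rule
\[
L(gh)=gLh+hLg+2\gamma T\,\nabla_vg\cdot\nabla_vh.
\]
Applied to $u^2$, it gives
\begin{equation}\label{eq:zero}
2\int\chi Wu\,Lu\,d\mu=\int u^2L^*(\chi W)\,d\mu-2\gamma T\int\chi W|q|^2\,d\mu.
\end{equation}
Next apply it to the products of two components of $\nabla u$, and let $L$ and $L^*$ act entrywise. The term $2\gamma T\sum_i\partial_{v_i}\nabla u\cdot M\partial_{v_i}\nabla u$ is nonnegative, so
\begin{equation}\label{eq:diff}
2\int\nabla u\cdot M\,L\nabla u\,d\mu\le\int\nabla u\cdot(L^*M)\nabla u\,d\mu
\le\frac Cn\int\big(\chi^3|p|^2+\chi|q|^2\big)\,d\mu.
\end{equation}
The last step uses \eqref{eq:cut} and $2\chi^2|p||q|\le\chi^3|p|^2+\chi|q|^2$.

It remains to treat the commutator $\nabla Lu-L\nabla u=(-\nabla^2U\,q,\ p-\gamma q)$. Put $a=1+c\gamma+c^2+|\nabla^2U|$. Using $0\le\chi\le1$ and $|\nabla^2U|\le a-1$, and then Young's inequality, we get
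\begin{align*}
2\nabla u\cdot M(\nabla Lu-L\nabla u)
&=-2(\chi^4p-c\chi^3q)\cdot\nabla^2U\,q\\
&\qquad+2\big((1+c^2)\chi^2q-c\chi^3p\big)\cdot(p-\gamma q)\\
&\le-2c\chi^3|p|^2+2a\chi^2|p||q|+2c(a-1)\chi|q|^2\\
&\le-c\big(\chi^3|p|^2+\chi|q|^2\big)+c^{-1}(a+c^2)^2\chi|q|^2.
\end{align*}
By \eqref{eq:dom}, the last term is at most $2\gamma T\zeta^2\chi W|q|^2$. Integrate, add \eqref{eq:diff}, divide by $\zeta^2$ and add \eqref{eq:zero}. The terms in $\chi W|q|^2$ cancel, leaving
\[
2E_n(u,Lu)\le\int u^2L^*(\chi W)\,d\mu-\frac{c-C/n}{\zeta^2}\int\big(\chi^3|p|^2+\chi|q|^2\big)\,d\mu.
\]
Take $n_0\ge2C/c$ and use $\chi\ge\chi^3$.
\end{proof}

\section{The resolvent and reduction to a Lyapunov function}\label{sec:reduction}

In this section $V$, $\alpha$ and $\lambda$ need not be the ones defined above.

\begin{theorem}\label{thm:red}
Let $K$ be admissible with constant $\rho$. Suppose that $\alpha>0$ and $V\in C^\infty(\XX;[1,\infty))\cap L^1(\mu)$ satisfy
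\begin{equation}\label{eq:hyp}
L^*V\le\alpha(9\cdot\mathbf 1_K-V),\qquad|\nabla_vV|\le C(1+|v|)V,\qquad|\nabla U|^2\le CV.
\end{equation}
Let $\lambda\ge0$, define $\zeta,W,\sigma$ by \eqref{eq:zs}, and suppose that \eqref{eq:dom} holds. Then \eqref{eq:main} holds for all $t\ge0$ and all $f\in H^1_{\zeta,W}$ with mean zero.
\end{theorem}

\begin{proof}
Write $\|\cdot\|=\|\cdot\|_{\zeta,W}$, and let $\mathcal C$ be the set of smooth bounded functions in $H^1_{\zeta,W}$ with mean zero. We first show that
\begin{equation}\label{eq:step}
S_\tau f\in\mathcal C\quad\text{and}\quad(1+\sigma\tau)\|S_\tau f\|^2\le\|f\|^2\qquad(f\in\mathcal C,\ \tau>0).
\end{equation}
By Lemma~\ref{lem:res}, $u=S_\tau f$ is smooth and bounded, has mean zero, and satisfies $\tau Lu=u-f$. Since $E_n(u-f,u-f)\ge0$,
\[
E_n(u,u)-E_n(f,f)\le2E_n(u,u-f)=2\tau E_n(u,Lu).
\]
By \eqref{eq:cut} and \eqref{eq:hyp},
\[
L^*(\chi_nW)=\chi_nL^*V+WL^*\chi_n+2\gamma T\,\nabla_v\chi_n\cdot\nabla_vV
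\le9\alpha\mathbf 1_K-\alpha\chi_nV+\frac CnW.
\]
Insert both bounds in Proposition~\ref{prop:energy} and let $n\to\infty$. The term $\frac Cn\int Wu^2d\mu$ vanishes, because $u$ is bounded and $W\in L^1(\mu)$. Also $E_n(f,f)\to\|f\|^2$, by \eqref{eq:M} and dominated convergence. Fatou's lemma therefore gives
\begin{equation}\label{eq:fatou}
\|u\|^2+\tau\int\Big(\alpha Vu^2+\frac c{2\zeta^2}|\nabla u|^2\Big)d\mu\le\|f\|^2+9\alpha\tau\int_Ku^2\,d\mu.
\end{equation}
In particular the left side is finite, and $u\in\mathcal C$.

As $u$ has mean zero, $(\int_Ku\,d\mu)^2=(\int_{K^c}u\,d\mu)^2\le\mu(K^c)\int u^2d\mu$. Now $\mu(K^c)/\mu(K)\le1/18$, $V\ge1$ and $9\alpha\rho=c/(4\zeta^2)$, so \eqref{eq:PI} yields
\[
9\alpha\int_Ku^2\,d\mu\le\frac12\int\Big(\alpha Vu^2+\frac c{2\zeta^2}|\nabla u|^2\Big)d\mu.
\]
Thus the last term of \eqref{eq:fatou} uses up at most half of the integral on the left. The other half is at least $\sigma\|u\|^2$, since $W\le(1+\lambda)V$ and $\zeta^2|\nabla_\zeta u|^2\le(2+c^2)|\nabla u|^2$. This proves \eqref{eq:step}.

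Iterating, $\|S_{t/j}^{\,j}f\|^2\le(1+\sigma t/j)^{-j}\|f\|^2$. By the exponential formula for strongly continuous semigroups \cite[Chapter 1, Theorem 8.3]{Pazy}, $S_{t/j}^{\,j}f\to P_tf$ in $L^2(\mu)$ as $j\to\infty$. Closed balls of $H^1_{\zeta,W}$ are weakly compact, hence closed in $L^2(\mu)$. So \eqref{eq:main} holds for $f\in\mathcal C$.

For the same reason, \eqref{eq:main} extends to the closure of $\mathcal C$ in $H^1_{\zeta,W}$, which we now identify. By \eqref{eq:cut} and \eqref{eq:hyp} we have $|\nabla\chi_n|^2\le CW/n^2$, so $\chi_nf\to f$ for every $f\in H^1_{\zeta,W}$. Mollifying shows that $C_0^\infty(\XX)$ is dense. Constants belong to $H^1_{\zeta,W}$ and the mean is a continuous functional. Subtracting means, we conclude that $\mathcal C$ is dense among the functions with mean zero.
\end{proof}

\section{The Lyapunov function and the proof of the main result}\label{sec:lyap}

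\begin{theorem}\label{thm:lyap}
The function $V$ in \eqref{eq:V} satisfies
\[
V\ge e^{(U+|v|^2/4)/R},\qquad L^*V\le\alpha(9\cdot\mathbf 1_{K_0}-V),\qquad\int V\,d\mu\le9.
\]
Moreover, the set $\{H\le11R\}$ is admissible.
\end{theorem}

\begin{proof}
Put $s=|\nabla U|^2$. From $s+\kappa\ge2\sqrt{s\kappa}$ and $\kappa\ge2\gamma^2Td$ we get $|F|^2\le2Td$. Hence $|v\cdot F|\le|v|^2/4+2Td$, which gives the lower bound on $V$. The Jacobian of $F$ is
\[
\nabla F=\frac{4\gamma Td}{s+\kappa}\Big(I-\frac{2\,\nabla U\otimes\nabla U}{s+\kappa}\Big)\nabla^2U.
\]
The matrix in parentheses has norm at most one, and $|\nabla^2U|\le(s+\kappa)/(16Td)$ by \eqref{eq:hess}. So $|\nabla F|\le\gamma/4$.

Now $\nabla_vG=v-F$ and
\[
L^*G=\gamma Td-\gamma|v|^2+v\cdot(\nabla F)v-\nabla U\cdot F+\gamma\,v\cdot F.
\]
Adding $\frac\gamma2|v-F|^2$ cancels the last term. Since $R\ge2T$, the chain rule \eqref{eq:chain} gives
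\begin{align*}
R\,\frac{L^*V}{V}\le L^*G+\frac\gamma2|v-F|^2
&=\gamma Td-\frac\gamma2|v|^2+v\cdot(\nabla F)v-\nabla U\cdot F+\frac\gamma2|F|^2\\
&\le\gamma Td\Big(2-\frac{|v|^2}{4Td}-\frac{4s}{s+\kappa}\Big).
\end{align*}
Outside $K_0$, one of the two subtracted terms exceeds $3$, so $L^*V\le-\alpha V$. On $K_0$, \eqref{eq:grad} gives $U\le R_0$, and so
\[
G\le R_0+(6+\sqrt{24}+2)Td\le R.
\]
There $V\le e$ and $L^*V\le2\alpha V\le\alpha(3e-V)\le\alpha(9-V)$. This proves the drift inequality.

The function $\phi_j(r)=\int_0^r\theta(y/j)\,dy$ is concave, and $\phi_j(V)$ is constant outside a compact set. By \eqref{eq:chain},
\[
0=\int L^*\phi_j(V)\,d\mu\le\int\theta(V/j)\,L^*V\,d\mu\le9\alpha-\alpha\int\theta(V/j)\,V\,d\mu.
\]
Letting $j\to\infty$ gives $\int V\,d\mu\le9$.

Finally, let $K=\{H\le11R\}$. This compact set contains $K_0$, on which $H\le R$. Outside $K$ we have $V\ge e^{H/(2R)}\ge e^{11/2}>171$, so $\mu(K^c)\le1/19$ by Markov's inequality. All critical points of $H$ lie in $K_0$, so $K$ has smooth boundary. Following the flow of $-\nabla H/|\nabla H|^2$ for time $(H-11R)_+$ retracts the connected set $\XX$ continuously onto $K$, so $K$ is connected. The density of $\mu$ is bounded above and below on $K$. Hence \eqref{eq:PI} follows from the Poincar\'e--Wirtinger inequality on a smooth bounded connected domain.
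\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
By Theorem~\ref{thm:lyap}, admissible sets exist; let $K$ be any one of them. The same theorem shows that $V\ge1$, that $V\in L^1(\mu)$, and that the first bound in \eqref{eq:hyp} holds. The second holds because $\nabla_vV=V(v-F)/R$ and $F$ is bounded. The third follows from \eqref{eq:grad} and $V\ge e^{U/R}$. Lastly $W\ge e^{U/R}+\lambda\ge D(U)$, which implies \eqref{eq:dom} by \eqref{eq:hess} and \eqref{eq:grad}. Theorem~\ref{thm:red} now applies.
\end{proof}

\section*{Appendix}

\subsection*{The size of $\lambda$}
Let $\ell=\max\{1,\,2\log((4m)^{2m}D(R))\}$. For $y\ge1$ we have $D(Ry)\le y^{2m}D(R)$ and $y^{2m}\le(4m)^{2m}e^{y/2}$. Therefore $D(Ry)\le e^y$ for $y\ge\ell$. Since $D$ is increasing,
\[
\lambda\le D(R\ell)\le\ell^{2m}D(R).
\]
Here $D(R)$ is proportional to $\rho$, so $\lambda$ is at most linear in $\rho$ up to a power of a logarithm.

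\subsection*{The compact set of Baudoin, Gordina and Herzog}
In \cite{BGH} the rate is expressed through the constant in \eqref{eq:PI} for
\[
K=\{|v|^2\le(20e^4+2)Td,\ U\le R_2\}.
\]
The level $R_2$ is chosen there so that \eqref{eq:grad} forces
\[
|\nabla U|^2>\max\{(40e^4+4)Td(\kappa''+1),\,92\gamma^2Td\}\quad\text{on }\{U>R_2\}.
\]
This maximum exceeds $3\kappa$, so $K\supseteq K_0$. Integration by parts and \eqref{eq:hess} give
\[
\int|\nabla U|^2d\mu=T\int\Delta U\,d\mu\le\frac1{16}\int|\nabla U|^2d\mu+Td\kappa''.
\]
To justify it, insert $\chi_n$ and use \eqref{eq:cut} together with $|\nabla U|^2\le CV\in L^1(\mu)$. Since also $\int|v|^2d\mu=Td$, Markov's inequality yields
\[
\mu(K^c)\le\frac1{20e^4+2}+\frac{16}{15(40e^4+4)}<\frac1{19}.
\]
Thus $K$ is admissible, with the constant $\rho_K$ of \cite{BGH}.

\end{document}
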